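\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{0pt}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\sch}{sch}

\title[Signatures and vanishing]{Signatures and vanishing for specializations of the Homfly-Pt polynomial}
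\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the specializations of the Homfly-Pt polynomial that admit a
signature: they are the values of the Alexander polynomial on the unit circle.
This settles the existence problem for Przytycki's supersignature at every value
of its parameters. We also show that the Links-Gould invariant of \(\gl_{m|n}\)
vanishes on a non-split link whenever \(m\) and \(n\) are odd.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Alexander polynomial has two familiar features that come from the Seifert
form. On the unit circle its sign is governed by an integer, the Levine-Tristram
signature \cite{Lev,Tri}, which can be followed through skein triples
\cite{Con,Gil}. And it vanishes on many links that are not split.

It is also one specialization among many of the Homfly-Pt polynomial
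\cite{Homfly,PT1}. Queffelec and Sartori \cite{QS1} obtain all of these from one
algebra depending on a parameter \(\beta\), and in \cite{QS2} they reach the
invariants of \(\gl_{m|n}\) by setting \(\beta=m-n\). From this point of view
nothing seems special about \(\beta=0\), and one may ask which of the two
features survive elsewhere.

For the first one, the question is as old as the Homfly-Pt polynomial. Przytycki
and Traczyk \cite{PT2} showed that Conway algebras do not capture skein
equivalence, of which the signature is an invariant. Przytycki \cite{Prz1,Prz2}
proposed to extend the signature to a two-parameter \emph{supersignature}, to be
computed alongside the Homfly-Pt polynomial on a resolving tree. It would
bound the unknotting number. The difficulty is to show that the result does not
depend on the tree. For the second feature, the natural candidates are the
Links-Gould invariants \(\LG^{m|n}\) \cite{LG,DIL}, which vanish on split links
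and reduce to the Alexander polynomial for \(m=n=1\).

In this paper we answer the first question completely, and the second one for
odd \(m\) and \(n\). We use the reduced unframed Homfly-Pt polynomial, defined by
\begin{equation}\label{eq:skein}
a^{-1}P(L_+)-aP(L_-)=zP(L_0),\qquad P(\text{unknot})=1 .
\end{equation}
In the notation of \cite{QS1}, \(a=q^\beta\) and \(z=q^{-1}-q\). Fix nonzero
complex numbers \(a\) and \(z\). A \emph{signature} at \((a,z)\) is an integer
\(\sigma(L)\), defined whenever \(P(L)\neq0\), such that \(i^{\sigma(L)}\) is the
phase of \(P(L)\) and smoothing a crossing changes \(\sigma\) by \(\pm1\).

\begin{varthm}[Theorem~\ref{thm:signature}]
There is a signature at \((a,z)\) if and only if \(a=\pm1\), \(z\in i\R\) and
\(0<|z|\le 2\).
\end{varthm}

The supersignature is attached to a relation \(-uP(L_+)+vP(L_-)=iP(L_0)\) with
real \(u,v\), and would in particular be a signature in the above sense. So it
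exists only in the classical case.

\begin{varthm}[Corollary~\ref{cor:super}]
There is no supersignature unless \(u=v\) and \(|u|\geq\frac12\).
\end{varthm}

The second feature, on the contrary, persists for every even \(\beta\). Let
\(K_0\) be the \(8\)-crossing link obtained by doubling both components of the
Hopf link, one of the two pairs being oriented in opposite directions.

\begin{varthm}[Theorem~\ref{thm:LG}]
We have \(\LG^{m|n}(K_0)=0\) if and only if \(m\) and \(n\) are both odd. In
particular, for such \(m\) and \(n\) the invariant \(\LG^{m|n}\) detects neither
split links nor unlinks.
\end{varthm}

The same computation shows that the invariants \(\LG^{m|1}\), even taken all
together, are infinite-to-one on links.

\begin{varthm}[Corollary~\ref{cor:family}]
There are infinitely many non-split links which have the same invariant
\(\LG^{m|1}\) for every \(m\geq1\).
\end{varthm}

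The closest earlier results of this kind that we know are the links with trivial
Jones polynomial of Eliahou, Kauffman and Thistlethwaite \cite{EKT}, and
Kanenobu's knots with a common Homfly-Pt polynomial \cite{Kan}. We borrow from
the latter the idea of twisting two bands in opposite directions. The tangle
calculus below is that of Conway \cite{Con} and Lickorish and Millett \cite{LM},
and the existence half of Theorem~\ref{thm:signature} is classical.

These results are complete as stated, but they are elementary, and they fall
short of the main open problems in the area. In particular we do not decide
whether the original Links-Gould polynomial \(\LG^{2|1}\) detects split links or
the unknot, nor whether the colored Homfly-Pt polynomials determine the genus.

\section{Signatures}

All links and tangles are oriented. Until Section~\ref{sec:LG} we fix
\(a,z\in\C\setminus\{0\}\), so that \(P(L)\) is a complex number, and we write
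\[
\delta=\frac{a^{-1}-a}{z}
\]
for the value of the two-component unlink. Two links are \emph{neighbors} if one
of them is obtained by smoothing a crossing in some diagram of the other,
compatibly with the orientation.

\begin{definition}\label{def:signature}
A \emph{signature} at \((a,z)\) is an integer-valued function \(\sigma\) on the
isotopy classes of links \(L\) with \(P(L)\neq0\), such that:
\begin{enumerate}[(i)]
\item \(P(L)\in i^{\sigma(L)}\,\Rp\);
\item \(|\sigma(L)-\sigma(L')|=1\) whenever \(L\) and \(L'\) are neighbors on
which \(\sigma\) is defined.
\end{enumerate}
\end{definition}

For the supersignature one prescribes in addition the values on unlinks and the
behavior at links with \(P(L)=0\). We will not use these extra conditions: all
our obstructions involve four links on which \(P\) is nonzero.

\begin{lemma}\label{lem:square}
Let \(w\in i\R\setminus\{0\}\), and let \(L_1,L_2,L_3,L_4,L_5=L_1\) be links with
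\(P(L_j)\neq0\), such that \(L_j\) and \(L_{j+1}\) are neighbors for
\(1\le j\le4\). If
\[
P(L_{j+1})/P(L_j)\in w\,\Rp\qquad\text{for } j=1,2,3,
\]
then there is no signature at \((a,z)\).
\end{lemma}

\begin{proof}
The product of the four ratios is \(1\) and \(w^4>0\), so the fourth ratio lies
in \(w\,\Rp\) too. Write \(w/|w|=i^\epsilon\) with \(\epsilon=\pm1\). For a
signature, \(\sigma(L_{j+1})-\sigma(L_j)\) is congruent to \(\epsilon\) modulo
\(4\) by (i), hence equal to \(\epsilon\) by (ii). Summing over \(j\) gives
\(0=4\epsilon\).
\end{proof}

Only two real families of parameters have to be examined.

\begin{lemma}\label{lem:real}
If there is a signature at \((a,z)\), then one of the following holds:
\begin{enumerate}[(I)]
\item \(a^2\in\R\setminus\{0,1\}\) and \(\delta\in i\R\setminus\{0\}\);
\item \(a=\pm1\) and \(z\in i\R\).
\end{enumerate}
\end{lemma}

\begin{proof}
The signature of the unknot is even, so \(P(L)\in i\R\) for every neighbor \(L\)
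of the unknot. This applies to the two-component unlink and to the positive Hopf
link, whose values are \(\delta\) and \(a^2\delta+az\). If \(\delta=0\), we get
(II). Otherwise \(a^2\neq1\), and
\[
\delta\,(a^2\delta+az)=1-a^2(1-\delta^2)
\]
is real. Since \(1-\delta^2\) is real and positive, so is \(1\), and \(a^2\) is
real.
\end{proof}

\section{Away from the Alexander polynomial}

In this section we assume that we are in case (I), and we set
\[
E=1-\delta^2>1 .
\]
Note that \(-1/\delta\in\delta\,\Rp\).

\subsection{Antiparallel tangles}

We consider tangles in a square whose boundary is oriented
\(\uparrow\downarrow\) both at the bottom and at the top, and we compose them by
stacking. Let \(\one\) be the identity, \(e\) the tangle made of a cap and a cup,
and \(\tau\) the full twist with two positive crossings. Changing one crossing of
\(\tau\) gives \(\one\), and smoothing it gives \(e\). Hence replacing \(\one\)
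by \(e\) inside a link produces a neighbor. Modulo \eqref{eq:skein} we have
\[
e^2=\delta e,\qquad \tau=a^2\one+az\,e,\qquad
\tau^{-1}=a^{-2}\one-a^{-1}z\,e .
\]

Let \(T^*\) be the tangle obtained from \(T\) by a quarter turn, followed by the
reversal of all orientations. This operation preserves skein triples and
exchanges \(\one\) and \(e\). Every tangle that we use is built from \(\one\),
\(e\) and \(\tau^{\pm1}\) by composition and by \(T\mapsto T^*\), so it can be
written \(T=r\one+se\) modulo \eqref{eq:skein}. We put
\[
X(T)=r,\qquad N(T)=r+s\delta .
\]
Let \(\hat T\) be the link obtained by joining the top of \(T\) to its bottom
with two parallel arcs. Then \(P(\hat T)=r\delta+s\) and
\(P(\widehat{Te})=r+s\delta\). As \(\delta^2\neq1\), this shows that \(X(T)\) and
\(N(T)\) are well defined. Both are multiplicative under composition, and
\begin{equation}\label{eq:values}
X(e)=0,\quad N(e)=\delta,\qquad
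X(\tau^{\pm1})=a^{\pm2},\quad N(\tau^{\pm1})=1 .
\end{equation}
Substituting \(s=(N(T)-X(T))/\delta\), we get
\begin{equation}\label{eq:closure}
P(\hat T)=N(T^*)=\frac{N(T)-E\,X(T)}{\delta},\qquad
X(T^*)=\frac{N(T)-X(T)}{\delta}.
\end{equation}

If \(N(T)\neq0\), we call \(x(T)=X(T)/N(T)\) the \emph{ratio} of \(T\). Writing
\(x(T)\) will always include the assertion that \(N(T)\neq0\). Ratios multiply
under composition, and by \eqref{eq:closure}
\begin{equation}\label{eq:rotation}
x(T^*)=\frac{1-x(T)}{1-E\,x(T)}\qquad\text{if } E\,x(T)\neq1 .
\end{equation}

\begin{lemma}\label{lem:gap}
There are tangles \(W\) and \(S\) whose ratios are real and satisfy
\[
1<x(W)<E,\qquad E^{-1}<x(S)<1 .
\]
\end{lemma}

\begin{proof}
We first find a tangle \(Y\) with \(0<x(Y)<1\). If \(a^2\neq-1\), one of
\(\tau^{2}\) and \(\tau^{-2}\) will do, since their ratios are \(a^{\pm4}\). If
\(a^2=-1\), we take \(Y=\tau^*\), whose ratio is \(2/(1+E)\) by
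\eqref{eq:rotation}.

As \(k\) grows, \(x(Y^k)\) decreases to \(0\), so by \eqref{eq:rotation} the
ratio of \((Y^k)^*\) tends to \(1\) from above. We take \(W=(Y^k)^*\) with \(k\)
large. Finally, let \(l\geq0\) be the largest integer with \(x(W)^l\,x(Y)<1\),
and set \(S=W^lY\). Then \(1>x(S)\geq x(W)^{-1}>E^{-1}\).
\end{proof}

\subsection{Four links}

A tangle with ratio between \(E^{-1}\) and \(1\) acquires a negative ratio after
a quarter turn. This is what produces the obstruction.

\begin{prop}\label{prop:generic}
In case \textup{(I)} there is no signature.
\end{prop}

\begin{proof}
Take \(W\) and \(S\) as in Lemma~\ref{lem:gap}, and set
\[
T=S^*,\qquad T'=(Se)^* .
\]
By \eqref{eq:values}, \eqref{eq:closure} and \eqref{eq:rotation},
\[
N(T)=N(S)\,\frac{1-E\,x(S)}{\delta},\quad x(T)<0,
\qquad N(T')=N(S),\quad x(T')=1 .
\]
Let \(U=TW^k\), where \(k\) is so large that \(E\,x(T)^2x(W)^k>1\). Then
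\[
x(U)<0,\qquad E\,x(U)\,x(T)>1 .
\]
Consider the links
\[
L_1=\widehat{UT'},\qquad L_2=\widehat{UeT'},\qquad
L_3=\widehat{UeT},\qquad L_4=\widehat{UT}.
\]
Cyclically consecutive links in this list differ by a single replacement of
\(\one\) by \(e\), either between the two factors or inside the second one. So
they are neighbors. By \eqref{eq:closure},
\begin{align*}
P(L_1)&=N(U)N(S)\,\frac{1-E\,x(U)}{\delta}, & P(L_2)&=N(U)N(S),\\
P(L_4)&=N(U)N(T)\,\frac{1-E\,x(U)x(T)}{\delta}, & P(L_3)&=N(U)N(T).
\end{align*}
These numbers are nonzero, and
\[
\frac{P(L_2)}{P(L_1)}=\frac{\delta}{1-E\,x(U)},\qquad
\frac{P(L_3)}{P(L_2)}=\frac{1-E\,x(S)}{\delta},\qquad
\frac{P(L_4)}{P(L_3)}=\frac{1-E\,x(U)x(T)}{\delta}.
\]
We have \(1-E\,x(U)>0\), while \(1-E\,x(S)\) and \(1-E\,x(U)x(T)\) are negative.
Hence the three ratios lie in \(\delta\,\Rp\), and Lemma~\ref{lem:square}
applies.
\end{proof}

\begin{example}
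Suppose that \(0<a^2<1\) and \(a^4E<1<a^2E\); for instance, \(a^2=\frac12\) and
\(\delta^2=-2\). Then we can take \(S=\tau\) and \(U=T\). The four links are the
unknot, the Hopf link, the connected sum of two Hopf links, and the boundary of
an unknotted annulus with two full twists. Their values are
\[
1,\qquad \frac{1-a^2E}{\delta},\qquad
\Big(\frac{1-a^2E}{\delta}\Big)^2,\qquad \frac{1-a^4E}{\delta},
\]
with phases \(1\), \(\kappa\), \(\kappa^2\), \(\kappa^3\), where
\(\kappa=\delta/|\delta|\).
\end{example}

\section{The Alexander polynomial}

We now turn to case (II). By \eqref{eq:skein}, the specializations at \((-1,z)\)
and at \((1,-z)\) agree. So we may assume that \(a=1\), in which case \(P\) is
the Conway polynomial. We first recall the classical half of the story.

\begin{prop}\label{prop:classical}
If \(a=1\), \(z\in i\R\) and \(0<|z|\le2\), then there is a signature.
\end{prop}

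\begin{proof}
Write \(z=q^{-1}-q\) with \(|q|=1\). Let \(A\) be a Seifert matrix of \(L\), of
size \(d\), and consider the Hermitian matrix \(H=-i(qA-q^{-1}A^{T})\). Then
\(P(L)=i^d\det H\), see \cite[Chapter~8]{Lic}. Let \(\sigma(L)\) be the signature
of \(H\). Since
\[
(1-q^2)A+(1-q^{-2})A^T=izH
\]
and \(iz\) is a nonzero real number, \(\sigma\) is, up to a sign independent of
\(L\), the Levine-Tristram signature at \(q^2\). In particular it is a link
invariant.

If \(P(L)\neq0\) and \(H\) has \(d_-\) negative eigenvalues, the phase of
\(P(L)\) is \(i^d(-1)^{d_-}=i^{d-2d_-}=i^{\sigma(L)}\). Next, a Seifert matrix of
\(L_\pm\) is obtained from one of \(L_0\) by adding a row and a column. The
eigenvalues of the two Hermitian matrices interlace, so if both are invertible
their signatures differ by \(\pm1\).
\end{proof}

\begin{prop}\label{prop:outside}
If \(a=1\), \(z\in i\R\) and \(|z|>2\), then there is no signature.
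\end{prop}

\begin{proof}
We now use tangles with two upward strands. Let \(c\) be the positive crossing,
so that \(c^2=1+zc\) and \(c^{-1}=c-z\) modulo \eqref{eq:skein}. The closure of
\(r+sc\) has value \(s\).

Let \(c_1,c_2\) be the generators of the braid group on three strands, and let
\(Z_k\) be the tangle obtained from \(c_2c_1^kc_2\) by closing the third strand.
Applying \eqref{eq:skein} to the first letter,
\[
c_2c_1^kc_2=c_2^{-1}c_1^kc_2+z\,c_1^kc_2=c_1c_2^kc_1^{-1}+z\,c_1^kc_2 .
\]
Closing the third strand turns \(c_2^k\) into the scalar
\(P(\widehat{c^k})\), and turns \(c_1^kc_2\) into \(c^k\). Therefore
\(Z_k=P(\widehat{c^k})+zc^k\). Set \(R=Z_2\), a ring around both strands, and
\(G=Z_{-1}\). Then
\[
R=z+zc^2=z(2+zc),\qquad G=1+zc^{-1}=(1-z^2)+zc,
\]
from which we get
\[
GR=z\big((2-z^2)+3zc\big),\qquad R^2=z^2(z^2+4)\,c^2 .
\]

Let \(L_1,L_2,L_3,L_4\) be the closures of
\[
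GR,\qquad GRc,\qquad GR^2c^{-1},\qquad GR^2c^{-2}.
\]
Smoothing the first letter of \(c_2c_1^2c_2\) turns \(R\) into \(c^2\). Hence
\(L_3\) is a neighbor of \(L_2\), and \(L_4\) is a neighbor of \(L_1\). Smoothing
a factor \(c^{\pm1}\) shows that \(L_2\) is a neighbor of \(L_1\), and \(L_4\) of
\(L_3\). The formulas above give
\begin{align*}
P(L_1)&=3z^2, & P(L_2)&=2z(z^2+1),\\
P(L_3)&=z^2(z^2+4), & P(L_4)&=z^3(z^2+4).
\end{align*}
Since \(z^2\), \(z^2+1\) and \(z^2+4\) are all negative, the ratios
\[
\frac{P(L_2)}{P(L_1)}=\frac{2(z^2+1)}{3z^2}\,z,\qquad
\frac{P(L_3)}{P(L_2)}=\frac{z^2+4}{2(z^2+1)}\,z,\qquad
\frac{P(L_4)}{P(L_3)}=z
\]
lie in \(z\,\Rp\). We conclude by Lemma~\ref{lem:square}.
\end{proof}

Putting everything together, we obtain our first result.

\begin{theorem}\label{thm:signature}
There is a signature at \((a,z)\) if and only if \(a=\pm1\), \(z\in i\R\) and
\(0<|z|\le 2\).
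\end{theorem}

\begin{proof}
By Lemma~\ref{lem:real} only cases (I) and (II) can occur. The first is excluded
by Proposition~\ref{prop:generic}. The second is decided by
Propositions~\ref{prop:classical} and~\ref{prop:outside}.
\end{proof}

\begin{corollary}\label{cor:super}
Let \(u,v\) be nonzero real numbers. The invariant with value \(1\) on the unknot
that satisfies \(-uP(L_+)+vP(L_-)=iP(L_0)\) admits a signature if and only if
\(u=v\) and \(|u|\geq\frac12\). In all other cases there is no supersignature.
\end{corollary}

\begin{proof}
This relation is proportional to \eqref{eq:skein}, for parameters satisfying
\(a^2=v/u\) and \(z^2=-1/(uv)\).
\end{proof}

\section{The Links-Gould invariants}\label{sec:LG}

\subsection{Kac modules}

Let \(\epsilon_1,\dots,\epsilon_m,\eta_1,\dots,\eta_n\) be the standard
orthogonal basis of weights of \(\gl_{m|n}\), with
\((\epsilon_i,\epsilon_i)=1=-(\eta_j,\eta_j)\). The positive odd roots are the
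\(\gamma_{ij}=\epsilon_i-\eta_j\), and the Weyl vector satisfies
\((\rho,\gamma_{ij})=m-i-j+1\).

We work in the ribbon category of finite-dimensional weight supermodules over
\(U_q(\gl_{m|n})\), with \(q\) generic. For a dominant weight \(\mu\), the Kac
module \(K(\mu)\) is generated by an even highest weight vector, and its
supercharacter is
\[
\sch K(\mu)=\chi_\mu\prod_{i,j}\big(1-e^{-\gamma_{ij}}\big),
\]
where \(\chi_\mu\) is the character of the simple
\(\gl_m\oplus\gl_n\)-module of highest weight \(\mu\). We put
\[
V=K(\nu),\qquad \nu=\alpha(\epsilon_1+\dots+\epsilon_m),
\]
with \(\alpha\) a parameter. The invariant \(\LG^{m|n}(L)\) is the scalar by
which \(L\) acts on \(V\) after one component has been cut open, all components
being colored by \(V\) and \(0\)-framed. It does not depend on the chosen
component, and it is multiplicative under connected sum \cite{LG,DIL,GP}.

We need two standard formulas. Write \(\varphi_\xi\) for the evaluation
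\(e^\omega\mapsto q^{2(\xi,\omega)}\). On a module generated by a highest weight
vector of weight \(\mu\):
\begin{enumerate}[(i)]
\item the twist acts by \(\theta_\mu=q^{(\mu,\mu+2\rho)}\);
\item a meridian colored by a module \(W\) acts by
\(\varphi_{\mu+\rho}(\sch W)\).
\end{enumerate}
For the second one, see \cite[Proposition~2.2]{GP}. Both are obtained by
evaluating on the highest weight vector, to which only the Cartan part of the
\(R\)-matrix contributes.

\subsection{A doubled Hopf link}

For \(k\in\Z\), let \(K_k\) be the four-component link formed by the oriented
boundary of an unknotted annulus with framing \(k\), together with two parallel
meridians of this annulus. Each meridian has linking number \(\pm1\) with each
boundary component, so \(K_k\) is not split.

To a partition \(\lambda\) with at most \(m\) rows and \(n\) columns we attach
the weight
\[
\mu_\lambda=\sum_{i}\lambda_i\epsilon_i-\sum_j\lambda'_{n+1-j}\eta_j
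\]
and the sets
\[
A_\lambda=\{\lambda_i+m-i\}_{1\le i\le m},\qquad
B_\lambda=\{\lambda'_j+n-j\}_{1\le j\le n}.
\]
Both are contained in \(I=\{0,\dots,m+n-1\}\). A direct computation gives
\begin{equation}\label{eq:odd}
(\mu_\lambda+\rho,\gamma_{i,n+1-j})=(\lambda_i+m-i)-(\lambda'_j+n-j).
\end{equation}

\begin{lemma}\label{lem:formula}
Let \(Q=\prod_{i,j}\big(1-q^{-2(\alpha+m-i-j+1)}\big)\). Then
\[
\LG^{m|n}(K_k)=Q\sum_{\lambda}(-1)^{|\lambda|}
\Big(\frac{\theta_{\mu_\lambda}}{\theta_\nu^{2}}\Big)^{k}\,p_\lambda
\prod_{s\in A_\lambda,\;t\in B_\lambda}\big(1-q^{-2(s-t)}\big),
\]
where
\(p_\lambda=q^{2(\nu,\mu_\lambda+\rho)}\,\varphi_{\nu+\rho}(\chi_{\mu_\lambda})\)
is positive when \(q>0\) and \(\alpha\) are real.
\end{lemma}

\begin{proof}
Cut open one of the meridians, and replace the annulus by its core, with framing
\(k\) and colored by a module \(M\). Let \(F(M)\) be the scalar by which this
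tangle acts on \(V\). Correcting the framing of the two boundary components, we
have
\[
\LG^{m|n}(K_k)=\theta_\nu^{-2k}\,F(V\otimes V^*).
\]

Now \(F(M)\) is the partial quantum trace over \(M\) of an endomorphism of
\(V\otimes M\) that is natural in \(M\). It is therefore additive in short exact
sequences, and it changes sign with the parity of \(M\). Since the
supercharacters of the simple modules, taken up to parity, are linearly
independent, \(F(M)\) is a linear function of \(\sch M\).

By the dual Cauchy identity \cite[Chapter~I, \S4]{Mac},
\[
\sch(V\otimes V^*)=\prod_{i,j}\big(1-e^{-\gamma_{ij}}\big)\big(1-e^{\gamma_{ij}}\big)
=\sum_\lambda(-1)^{|\lambda|}\sch K(\mu_\lambda).
\]
On \(K(\mu)\), the twist and the closed meridian act by scalars. What remains is
a meridian of \(V\) colored by \(K(\mu)\). Thus (i) and (ii) give
\[
F(K(\mu))=\theta_\mu^k\;\varphi_{\mu+\rho}(\sch V)\;
\varphi_{\nu+\rho}(\sch K(\mu)).
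\]
The last factor equals \(Q\,\varphi_{\nu+\rho}(\chi_\mu)\), and the middle one is
computed by \eqref{eq:odd}. Finally, \(p_\lambda\) is a nonempty sum of powers of
\(q\).
\end{proof}

\begin{lemma}\label{lem:parity}
Let \(\iota(s)=m+n-1-s\) be the reflection of \(I\). The map
\(\lambda\mapsto B_\lambda\) is a bijection from the partitions with
\(A_\lambda\cap B_\lambda=\emptyset\) to the \(\iota\)-stable subsets of \(I\)
with \(n\) elements. Such subsets exist if and only if \(mn\) is even. For these
partitions, both \(|\lambda|\) and the number of pairs
\((s,t)\in A_\lambda\times B_\lambda\) with \(s<t\) are equal to \(mn/2\).
\end{lemma}

\begin{proof}
The map \(\lambda\mapsto B_\lambda\) is a bijection from all our partitions to
all \(n\)-element subsets of \(I\). By \cite[Chapter~I, (1.7)]{Mac}, the set
\(A_\lambda\) is the complement of \(\iota(B_\lambda)\). So \(A_\lambda\) and
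\(B_\lambda\) are disjoint exactly when \(\iota(B_\lambda)=B_\lambda\).

If \(m\) and \(n\) are odd, then \(\iota\) has no fixed point, so it has no
stable subset of odd size. In the other cases a stable subset is obtained by
taking \(\lfloor n/2\rfloor\) orbits of size two, and the fixed point if \(n\) is
odd.

If \(A_\lambda\) and \(B_\lambda\) are \(\iota\)-stable, the elements of
\(A_\lambda\) have average \((m+n-1)/2\). Hence
\[
|\lambda|=\frac{m(m+n-1)}{2}-\frac{m(m-1)}{2}=\frac{mn}{2}.
\]
Moreover, \(\iota\) exchanges the pairs with \(s<t\) and those with \(s>t\).
\end{proof}

\begin{theorem}\label{thm:LG}
We have \(\LG^{m|n}(K_0)=0\) if and only if \(m\) and \(n\) are both odd. In that
case \(\LG^{m|n}(K_k)=0\) for all \(k\), so \(\LG^{m|n}\) detects neither split
links nor unlinks.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:formula}, the term indexed by \(\lambda\) vanishes as soon as
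\(A_\lambda\) meets \(B_\lambda\). If \(m\) and \(n\) are odd, this happens for
every \(\lambda\) by Lemma~\ref{lem:parity}. Then \(K_k\) has the same invariant
as the four-component unlink, namely \(0\).

Suppose that \(mn\) is even, and evaluate at \(k=0\), \(q>1\) and
\(\alpha\in\R\setminus\Z\). Then \(Q\neq0\). By Lemma~\ref{lem:parity} the sum
has at least one nonzero term, and each nonzero term has sign
\((-1)^{mn/2}(-1)^{mn/2}=1\). Hence \(\LG^{m|n}(K_0)\neq0\).
\end{proof}

\begin{corollary}\label{cor:family}
The connected sums \(K_k\mathbin{\#}K_{-k}\), for \(k\geq1\), taken along a
meridian of each summand, are pairwise distinct non-split links. They have the
same invariant \(\LG^{m|1}\) for every \(m\geq1\), and this invariant is nonzero
when \(m\) is even.
\end{corollary}

\begin{proof}
For \(n=1\), Lemma~\ref{lem:parity} leaves at most one nonzero term in
Lemma~\ref{lem:formula}. So there is a monomial \(\omega_m\) such that
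\(\LG^{m|1}(K_k)=\omega_m^k\,\LG^{m|1}(K_0)\) for all \(k\in\Z\). It follows that
\[
\LG^{m|1}(K_k\mathbin{\#}K_{-k})=\LG^{m|1}(K_0)^2,
\]
which is nonzero for even \(m\) by Theorem~\ref{thm:LG}. The linking numbers show
that these links are not split. They also show that the links are distinct, since
the largest linking number between two components of \(K_k\mathbin{\#}K_{-k}\)
is \(k\).
\end{proof}

\end{document}
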